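# Optimal-Order Polarization Compensation Using Multi-Wavelength Headers in Quantum Wrapper Networking

Claude

*Autonomous unpublished manuscript*

**Abstract.** In quantum wrapper networking (QWN), classical headers can probe the birefringence seen by a quantum payload. When header and payload have different wavelengths, polarization mode dispersion (PMD) leaves an error after compensation. We analyze a closed-form compensator that uses headers at $n$ angular-frequency detunings $\omega_k$. In the standard model of a long fiber with rms differential group delay $\tau$, its mean infidelity is at most $\frac1{n!}\prod_k(\tau\omega_k/2)^2$, plus explicit terms for measurement noise and sign errors. We prove that, as $\tau\to0$, no algorithm improves on either the exponent or the dependence on the detunings. We also give nonasymptotic limits for every one- and two-wavelength scheme. At the nominal operating point of a recent 48 km QWN experiment, four wavelengths give a PMD-induced infidelity below $5.0\times10^{-6}$ with the same guard band. This is $10^4$ times below the best possible single-wavelength scheme and 170 times below the best possible scheme with one reference on each side at that spacing. The work is theoretical and reports no experiments or simulations.

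## 1. Introduction

Networks that carry polarization qubits must undo the birefringence of every route a photon may take. QWN attaches a classical header to each quantum payload, and Gül et al. [1] recently showed that the header can supply the required measurement. They sent two nonorthogonal header states through 48 km of deployed fiber and computed the settings of a three-element compensator analytically. The mean error of single-photon states on the Poincaré sphere was 10.8° with the link and 2.8° without it.

They attribute the increase to PMD across the 0.7 nm separating header and payload. Their method needs the product of detuning and mean differential group delay (DGD) to be small, below 0.42 in their setup. A longer link therefore requires a narrower guard band.

In this work, we determine how far this error can be reduced without moving any header closer to the payload. There are three main results.

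1. A compensator with $n$ header wavelengths cancels PMD through order $n-1$ and obeys an explicit error bound (Theorem 1).
2. With enough wavelengths and sufficient measurement precision, any accuracy is attainable at any detuning–DGD product (Corollary 1).
3. The order of the error is optimal among all algorithms, linear or not (Theorems 2–4).

The lower bounds let us compare with the best conceivable version of earlier one- and two-wavelength methods, independently of their hardware.

## 2. Role of Header Detuning in Polarization Control

References at the payload wavelength suffer no detuning error, but they must be separated from the qubits in time alone [2,3]. Detuned references can be removed by spectral filters and permit continuous operation [4–6]. The accompanying loss of fidelity has been observed on deployed fiber [1,7]. This paper concerns detuned references.

The established remedy is to use two wavelengths. Xavier et al. placed one reference state on each side of the quantum channel [4,5]. The closest work to ours is that of Shi et al. [8], who measure the full rotation at two auxiliary wavelengths and interpolate in axis–angle coordinates. They kept the excess error rate below 1% on a 100 m spool. Reference [1] also points to dual-wavelength headers and to prediction of birefringence across wavelength [9]. To our knowledge, earlier work gives neither an error guarantee for $n$ wavelengths nor a lower bound covering all algorithms.

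Several of our ingredients are known. The fiber model and its Gaussian frequency correlation are classical [10,11]. Wiener interpolation between pilot tones is standard in radio channel estimation [12]. Factorial error decay for Gaussian kernels is known in approximation theory [13], and the inequality we use to obtain it is a case of one due to Newman and Shapiro [14]. Our contributions are the guarantee for polarization rotations, which a polarimeter determines only up to a sign, and the converse bounds. The converses do not follow from Wiener theory, because the Jones matrix is unitary and hence not a Gaussian process.

## 3. Multi-Wavelength Stabilization: Theory and Operating Principle

### A. Compensation Rule

We represent a lossless polarization transformation by a unit quaternion $\pm q$. It maps a Stokes vector $S$, regarded as an imaginary quaternion, to $qS\bar q$. Quaternions are also treated as vectors in $\mathbb R^4$ with inner product $\langle\cdot,\cdot\rangle$, and "arc" means distance on the unit sphere $S^3$.

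Let $q(\omega)$ describe the link at detuning $\omega$ from the payload. If the compensator inverts an estimate $\hat q$, the payload undergoes a residual rotation through an angle $\theta$, where

$$\ell=\sin^2(\theta/2)=1-\langle\hat q,q(0)\rangle^2 .\tag{1}$$

No state moves by more than $\theta$ on the Poincaré sphere. A Bell pair with one photon sent through the link has fidelity $1-\ell$. Our figure of merit is the mean infidelity $\varepsilon=\mathbb E\,\ell$.

The header carries the vertical (V) and diagonal (D) states at nonzero detunings $\omega_1<\dots<\omega_n$. The receiver proceeds as follows.

1. At each wavelength, measure and orthonormalize the output Stokes vectors $S_V'$ and $S_D'$. Convert the rotation with columns $(-S_V',\,S_D',\,-S_V'\times S_D')$ to a quaternion $\pm p_k$.
2. Choose the signs in sequence so that $\langle p_k,p_{k+1}\rangle\ge0$.
3. Form $m=\sum_kw_kp_k$ and set $\hat q=m/|m|$. If $m=0$, choose $\hat q$ arbitrarily.
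4. Apply $\hat q$ to V and D, and insert the two resulting vectors in the waveplate and retarder formulas of [1].

Let $\tau$ be the rms DGD and put $u_k=\tau\omega_k/2$. We consider two choices of weights:

$$\text{Lagrange: } w_k=\prod_{l\ne k}\frac{\omega_l}{\omega_l-\omega_k},\qquad \text{Wiener: } \sum_l e^{-(u_k-u_l)^2/2}\,w_l=e^{-u_k^2/2}.\tag{2}$$

The Lagrange weights require no knowledge of the route. For detunings $(-2\Delta,-\Delta,\Delta,2\Delta)$ they are $(-1,4,4,-1)/6$.

### B. Fiber Model

A long fiber is modeled as many short birefringent sections joined by random frequency-independent rotations [10]. Moving those rotations to the output and passing to the continuum limit gives

$$q(\omega)=G\,U(\tau\omega/2),\qquad dU=u\,dW\,U-\tfrac12u^2U\,dz .\tag{3}$$

Here $U(u)$ is the value at $z=1$ of the solution of this Itô equation started from 1. The process $W(z)$ is an imaginary-quaternion Brownian motion with independent components of variance $z/3$, so that $dW^2=-dz$. The rotation $G$ is uniform on $S^3$ and independent of $W$. The PMD vector is $\tau W(1)$, and the mean DGD is $\tau\sqrt{8/(3\pi)}$.

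Let $Q(y)$ be the probability that a standard Gaussian vector in $\mathbb R^3$ has length at least $y$. It satisfies

$$Q(y)\le\sqrt{2/\pi}\,(y+1/y)\,e^{-y^2/2}.\tag{4}$$

**Lemma 1.**

(a) The law of $q(\cdot)$ is invariant under shifts of $\omega$, under $\omega\to-\omega$, and under SO(4).

(b) $\mathbb E\langle U(u),U(v)\rangle=e^{-(u-v)^2/2}$.

(c) The arc between $U(u)$ and $U(v)$ is at least $r$ with probability at most $Q(\sqrt3\,r/|u-v|)$.

(d) $U(u)=e^{-u^2/2}\sum_{j\ge0}u^jI_j$, where $I_j$ lies in the $j$th Wiener chaos and

$$\mathbb E|I_j|^2=\frac1{j!},\qquad \mathbb E|\mathrm{Im}\,I_j|^2=\frac{3\,[1-(-1/3)^j]}{4\,j!}.\tag{5}$$

*Proof.* By Itô's formula, $X=\bar U(v)U(v+u)$ satisfies $dX=u\,dW'X-\frac12u^2X\,dz$, where $dW'=\bar U(v)\,dW\,U(v)$. The process $W'$ has the law of $W$ and does not depend on $u$. Since $GU(v)$ is uniform and independent of $W$, this proves shift invariance. Taking the mean of $X$ proves (b).

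Replacing $W$ by $-W$ gives the reflection. Every element of SO(4) has the form $q\mapsto aqb$ with unit quaternions $a,b$. We have $aGUb=(aGb)(\bar bUb)$, which has the law of $GU$ by isotropy of $W$.

For (c), $X$ is a Brownian motion on $S^3$. Its arc $\varphi$ from 1 has variance rate $u^2/3$ and drift $(u^2/3)\cot\varphi\le u^2/(3\varphi)$. By the comparison theorem for radial processes [15], $\varphi$ is stochastically dominated by $|uW(1)|$.

For (d), iterate Eq. (3) with $I_0=1$ and $dI_j=dW\,I_{j-1}$. The Itô isometry gives $\mathbb E|I_j|^2=1/j!$. It also shows that $\pi_j=j!\,\mathbb E(\mathrm{Re}\,I_j)^2$ satisfies $\pi_j=(1-\pi_{j-1})/3$ with $\pi_0=1$. Solving this recursion gives Eq. (5). ∎

### C. Residual Error from Polarization Mode Dispersion

We model the measured quaternions as $\pm q(\omega_k)e_k$. The errors $e_k$ are unit quaternions, independent of each other and of the fiber. Each lies within arc $\delta/2$ of 1, so it is a rotation by at most $\delta$, where $\delta<\pi/2$. They are unbiased, meaning that they share a real mean $\mu$. Put $\eta^2=\mu^{-2}-1\le\tan^2(\delta/2)$ and $g_k=\omega_{k+1}-\omega_k$.

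**Theorem 1.** For every $n$, every $\tau$, and every choice of detunings,

$$\varepsilon\le\kappa_n\prod_{k=1}^n\Big(\frac{\tau\omega_k}{2}\Big)^2+\eta^2\sum_{k=1}^nw_k^2+\sum_{k=1}^{n-1}Q\Big(\frac{\sqrt3\,(\pi-2\delta)}{\tau g_k}\Big).\tag{6}$$

Here $\kappa_n=1/n!$ for the Wiener weights and $\kappa_n=(2n-1)!!/(n!)^2$ for the Lagrange weights.

*Proof.* Suppose all neighboring $q(\omega_k)$ are less than an arc $\pi/2-\delta$ apart. Step 2 then returns the quaternions $q(\omega_k)e_k$ up to one common sign. By Lemma 1(c), the last term of Eq. (6) bounds the probability of the contrary event, on which we use $\ell\le1$.

The loss $\ell$ is the squared distance from $q(0)$ to the line through $\hat q$. With correct signs, therefore,

$$\ell\le\Big|q(0)-\mu^{-1}\sum_kw_k\,q(\omega_k)e_k\Big|^2 .$$

The variables $e_k/\mu-1$ are independent and centered, with mean square $\eta^2$. The right side thus has mean $v+\eta^2\sum_kw_k^2$, where by Lemma 1(b)

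$$v=1-2\sum_kw_ke^{-u_k^2/2}+\sum_{k,l}w_kw_le^{-(u_k-u_l)^2/2}.\tag{7}$$

*Lagrange weights.* Equation (7) equals $\mathbb E|1-\sum_kw_ke^{iu_kt}|^2$ for a standard normal $t$. The expression inside the modulus is the interpolation remainder of $u\mapsto e^{iut}$ at $u=0$. By the Hermite–Genocchi formula, its modulus is at most $|t|^n\prod_k|u_k|/n!$. Now use $\mathbb E\,t^{2n}=(2n-1)!!$.

*Wiener weights.* Define the entire function

$$f(\zeta)=1-\sum_kw_ke^{-u_k^2/2}e^{u_k\zeta}.$$

Equations (2) and (7) give $f(u_k)=0$ and $f(0)=v$. The identity $\pi^{-1}\int_{\mathbb C}e^{a\zeta+b\bar\zeta-|\zeta|^2}d^2\zeta=e^{ab}$ gives

$$\pi^{-1}\int_{\mathbb C}|f|^2e^{-|\zeta|^2}d^2\zeta=v .$$

Write $f=F\prod_k(\zeta-u_k)$ with $F$ entire. On the circle $|\zeta|=r$, the mean of $\log|F|$ is at least $\log|F(0)|$, and the mean of each $\log|\zeta-u_k|$ is at least $\log r$. By convexity of the exponential, the mean of $|f|^2$ is at least $|F(0)|^2r^{2n}$. Integrating against $2re^{-r^2}dr$ yields

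$$v\ge n!\,|F(0)|^2=\frac{n!\,v^2}{\prod_ku_k^2}.$$

Hence $v\le\prod_ku_k^2/n!$. ∎

### D. Operation Beyond the Monochromatic Limit

Let $\Delta$ be the guard band, so that all $|\omega_k|\ge\Delta$, and put $x=\tau\Delta$.

**Corollary 1.** Let $x>0$ be arbitrary, $n\ge15x^2$, and $\delta\le\pi/4$. With $\omega_k=\Delta[1+(k-1)/n]$ and Lagrange weights,

$$\varepsilon\le2e^{-n}+64^n\eta^2 .\tag{8}$$

*Proof.* We have $u_k\le x$ and $\kappa_n\le2^n/n!$. The first term of Eq. (6) is therefore at most $(2ex^2/n)^n\le e^{-n}$.

Each argument $y$ of $Q$ satisfies $y^2\ge3\pi^2n^2/(4x^2)\ge111n$. By Eq. (4), the last term is below $e^{-n}$.

Finally,

$$|w_k|=\frac{\prod_{l\ne k}(n+l-1)}{(k-1)!\,(n-k)!}\le\binom{2n-1}{n}\binom{n-1}{k-1},$$

so $\sum_k|w_k|\le8^n$. ∎

Since $x^2$ is proportional to fiber length, a number of wavelengths linear in the length suffices at a fixed guard band. PMD alone thus places no ceiling on the detuning–DGD product. The precision required by Eq. (8) grows exponentially with $n$, however, so at large $x$ this is a statement of principle.

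## 4. Limits on Any Header-Based Compensator

Let $\varepsilon^*$ be the least mean infidelity attainable by a receiver that is given $\tau$ and the exact values $q(\omega_1),\dots,q(\omega_n)$, including their signs. This bounds every scheme that probes a newly selected, static route only at those wavelengths, whatever its probe states or feedback algorithm. It does not cover schemes that hold an earlier calibration of that route at other wavelengths.

By Eq. (1),

$$\varepsilon^*=1-\mathbb E\,\lambda_{\max}(M),\qquad M=\mathbb E\big[q(0)q(0)^{\mathsf T}\,\big|\,\text{data}\big].\tag{9}$$

By Lemma 1(a), $M$ commutes with every rotation of $\mathbb R^4$ that fixes the data.

### A. One and Two Wavelengths

**Theorem 2.** Put $\gamma=e^{-x^2/3}$ and $\xi=x^2/4$.

(a) For one header at detuning $\Delta$, $\varepsilon^*=\frac34(1-\gamma)$. The rule of [1] attains this value.

(b) For any two headers separated from each other and from the payload by at least $\Delta$,

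$$\varepsilon^*\ge\tfrac3{16}(1-\gamma)^3(1+\gamma).$$

(c) For two headers at $\pm\Delta$,

$$\varepsilon^*\ge\tfrac34e^{-\xi}\big[\cosh\xi-\cosh(\xi/3)\big]-2Q\big(\sqrt3\,\pi/(2x)\big).$$

*Proof of (a).* By shift invariance, $\bar q(\Delta)q(0)$ is independent of $q(\Delta)$ and has the law of $U(-x/2)$. Equation (5) and orthogonality of the chaoses give

$$\mathbb E|\mathrm{Im}\,U(u)|^2=\tfrac34\big(1-e^{-4u^2/3}\big).\tag{10}$$

Thus $M$ has eigenvalue $(1+3\gamma)/4$ along $q(\Delta)$. By symmetry, it has the smaller eigenvalue $(1-\gamma)/4$ on the orthogonal complement. The optimal estimate is $\hat q=q(\Delta)$.

*Proof of (b).* Put $\omega_0=0$, $q_k=q(\omega_k)$, and $c_{kl}=\langle q_k,q_l\rangle$. Let $y$ be the squared distance from $q_0$ to the plane spanned by $q_1$ and $q_2$, and let $\bar y$ be its conditional mean.

The matrix $M$ commutes with rotations of the complementary plane. It is therefore block diagonal, with one block of trace $1-\bar y$ and the other equal to $\bar y/2$ times the identity. Hence

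$$1-\lambda_{\max}\ge\min(\bar y,\,1-\bar y/2)\ge\bar y/2 .$$

Let $P=c_{01}c_{02}c_{12}$. The Gram determinant of the three vectors is

$$\Gamma=1+2P-\sum c_{kl}^2=y\,(1-c_{12}^2)\le y,$$

where sums run over the three pairs. Thus $\varepsilon^*\ge\mathbb E\Gamma/2$.

To compute $\mathbb E\Gamma$, follow these quantities along the fiber. Put $d_{kl}=(u_k-u_l)^2/3$ and $s=\sum d_{kl}$. By Eq. (3), $c_{kl}$ has drift $-\frac32d_{kl}c_{kl}$, and

$$dc_{kl}\,dc_{kj}=\tfrac13(u_k-u_l)(u_k-u_j)(c_{lj}-c_{kl}c_{kj})\,dz .$$

For distinct $k,l,j$, the prefactor equals $s/2-d_{lj}$. It follows that $c_{kl}^2$ has drift $d_{kl}(1-4c_{kl}^2)$ and that $P$ has drift $-2sP+\sum(s/2-d_{kl})c_{kl}^2$. Therefore

$$\frac{d\,\mathbb E\Gamma}{dz}=-2s\,\mathbb E\Gamma+\sum(s-2d_{kl})\,\mathbb E(1-c_{kl}^2),\qquad \mathbb E(1-c_{kl}^2)=\tfrac34\big(1-e^{-4d_{kl}z}\big).$$

Since $\Gamma=0$ at $z=0$, the solution at $z=1$ is

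$$\mathbb E\Gamma=\tfrac38\Big(1-\sum e^{-4d_{kl}}+2e^{-2s}\Big)=\tfrac38\det\big[e^{-\tau^2(\omega_k-\omega_l)^2/6}\big]_{k,l=0}^2 .$$

By the Karlin–McGregor formula [16], this determinant is the probability that three independent unit-time Brownian bridges, each starting and ending at its own point $\tau\omega_k/\sqrt3$, do not meet. That probability increases with the two gaps between the points. When both frequency gaps equal $\Delta$, the determinant is $1-2\gamma+2\gamma^3-\gamma^4=(1-\gamma)^3(1+\gamma)$.

*Proof of (c).* By the symmetry $\omega\to-\omega$, $M$ also commutes with a rotation that exchanges $q_1$ and $q_2$. Together with the block structure, this makes $q_1+q_2$ an eigenvector.

Let $h$ be the loss of the estimate along $q_1+q_2$, with conditional mean $\bar h$. The corresponding eigenvalue is $1-\bar h$, and the other eigenvalues sum to $\bar h$. By concavity of the minimum,

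$$\varepsilon^*\ge\mathbb E\min(\bar h,1-\bar h)\ge\mathbb E\min(h,1-h).$$

With $Z=[U(x/2)+U(-x/2)]/2$, we have $h=|\mathrm{Im}\,Z|^2/|Z|^2\ge|\mathrm{Im}\,Z|^2$. If both $U(\pm x/2)$ lie within arc $\pi/4$ of 1, so does $Z/|Z|$, and then $h\le1/2$. Lemma 1(c) now gives

$$\varepsilon^*\ge\mathbb E|\mathrm{Im}\,Z|^2-2Q\big(\sqrt3\,\pi/(2x)\big).$$

Only the even terms of Lemma 1(d) contribute to $Z$. Summing Eq. (5) over them gives the claim. ∎

### B. Any Number of Wavelengths

**Theorem 3.** For each $n$ there is a constant $C_n$, independent of the detunings, such that for all fixed, distinct, nonzero $\omega_1,\dots,\omega_n$,

$$\lim_{\tau\to0}\frac{\varepsilon^*}{\prod_k(\tau\omega_k/2)^2}=C_n,\qquad 0<C_n\le\frac{3\,[1-(-1/3)^n]}{4\,n!}.\tag{11}$$

The first two values are $C_1=1$ and $C_2=1/3$.

The sign term in Eq. (6) vanishes faster than any power of $\tau$. With exact measurements, the rule of Section 3 is thus asymptotically optimal up to a factor that depends only on $n$.

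The proof uses three published results.

- **(R1)** The support of the solution of a Stratonovich equation contains the solutions driven by piecewise linear paths. This is the Stroock–Varadhan theorem [15].
- **(R2)** Suppose a random vector has components in a finite sum of Wiener chaoses and satisfies no nontrivial polynomial identity. Then it has a density, and its Malliavin matrix is almost surely invertible [17].
- **(R3)** Suppose $\mathbb R^d$-valued Wiener functionals converge in the Sobolev space $\mathbb D^{1,p}$ with $p\ge d$, and the limit has an almost surely invertible Malliavin matrix. Then their laws converge in total variation [18].

*Proof.* Write $U(u)=\sum_jA_ju^j$. Put $Y_j=\mathrm{Im}\,A_j$, $Y=(Y_1,\dots,Y_n)$, and $Y_{<n}=(Y_1,\dots,Y_{n-1})$. Define

$$C_n=\mathbb E\,\big|Y_n-\mathbb E[Y_n\mid Y_{<n}]\big|^2 .$$

By Lemma 1(d), $Y_n-\mathrm{Im}\,I_n$ is a linear function of $Y_{<n}$. Equation (5) then gives the upper bound on $C_n$.

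*Step 1: $C_n$ is positive.* The coefficients obey the Stratonovich system $dA_j=\circ\,dW\,A_{j-1}$. By (R1), their support contains every finite product $\prod_i\exp(uy_i)$ with imaginary $y_i$, taken modulo $u^{n+1}$. These products form a group.

The group commutator of $1+u^{j-1}y'+\cdots$ with $\exp(uy'')$ is $1+2u^j\,y'\times y''+\cdots$. Every vector is a cross product. By induction, the group therefore contains an element $1+u^jy+\cdots$ for each $j\le n$ and each imaginary $y$.

Multiplying such elements for $j=1,\dots,n$ in turn sets $Y_1,\dots,Y_n$ to any prescribed values. The support of $Y$ is thus all of $\mathbb R^{3n}$, and (R2) applies. Since $Y$ has a density, $Y_n$ is not almost surely a function of $Y_{<n}$. Hence $C_n>0$.

*Step 2: change of variables.* Put $a=\tau/2$ and shift the first header to the origin. Define $\nu_j=\omega_{j+1}-\omega_1$ for $0\le j<n$, and $\nu_n=-\omega_1$. After removing the known, independent factor $G$, the task is to estimate $U(a\nu_n)$ from the values $U(a\nu_j)$ with $j<n$.

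Let $Y_j^a$ be the divided difference of $\mathrm{Im}\,U$ at $a\nu_0,\dots,a\nu_j$. Newton's interpolation formula gives

$$\mathrm{Im}\,U(a\nu_n)=N^a+\rho\,Y_n^a,\qquad \rho=\prod_k(-a\omega_k).\tag{12}$$

Here $N^a$ is a linear combination of the observed imaginary parts, with coefficients independent of $a$.

Hypercontractivity [18] bounds the $\mathbb D^{1,p}$ norm of $I_j$ by $K_p^j/\sqrt{j!}$ for some constant $K_p$. Thus $U(u)$ is an entire function of $u$ with values in $\mathbb D^{1,p}$. It follows that $Y^a\to Y$ in every $\mathbb D^{1,p}$ as $a\to0$. By Step 1 and (R3), the laws also converge in total variation.

Let $E_a$ be the event that every $U(a\nu_j)$, $j\le n$, lies within arc $\sqrt a$ of 1. By Lemma 1(c), its complement has probability $o(\rho^2)$. On $E_a$ the real parts are positive, so the data are equivalent to $Y^a_{<n}$.

*Step 3: upper limit.* Let $f$ be bounded and continuous. Choose the estimate with nonnegative real part and imaginary part $N^a+\rho f(Y^a_{<n})$, or the estimate 1 if that vector is longer than 1.

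On $E_a$, both estimate and target lie within $O(\sqrt a)$ of 1, so

$$\ell\le[1+O(a)]\,\rho^2\,|Y_n^a-f(Y_{<n}^a)|^2 .$$

Hence $\limsup\varepsilon^*/\rho^2\le\mathbb E|Y_n-f(Y_{<n})|^2$. Bounded continuous functions are dense in $L^2$, so the infimum over $f$ is $C_n$.

*Step 4: lower limit.* Take any rule, and choose the sign of its estimate so that $\mathrm{Re}\,\hat q\ge0$. On $E_a$ we can write $\mathrm{Im}\,\hat q=N^a+\rho f_a(Y^a_{<n})$ for some measurable $f_a$.

Fix $K>0$. If $\ell\le K\rho^2$ on $E_a$, then $\hat q$ lies within $O(|\rho|)$ of $\pm U(a\nu_n)$. For small $a$, the real parts force the plus sign. We have $\ell=D^2(1-D^2/4)$ with $D=|\hat q-U(a\nu_n)|$, so Eq. (12) gives, throughout $E_a$,

$$\ell\ge[1-o(1)]\,\rho^2\min\big(|Y^a_n-f_a(Y^a_{<n})|^2,\,K\big).$$

The minimum is bounded by $K$. Convergence in total variation therefore lets us replace $Y^a$ by $Y$, uniformly in $f_a$:

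$$\liminf\frac{\varepsilon^*}{\rho^2}\ge\inf_f\mathbb E\min\big(|Y_n-f(Y_{<n})|^2,K\big).$$

For each conditional law of $Y_n$, the quantity $\inf_b\mathbb E\min(|Y_n-b|^2,K)$ increases to the variance as $K\to\infty$. This follows from Fatou's lemma along a subsequence of near-minimizers $b$, which either converges or escapes to infinity. Monotone convergence then gives $\liminf\varepsilon^*/\rho^2\ge C_n$.

Finally, Theorem 2(a) gives $C_1=1$. Theorem 2(c) gives $C_2\ge1/3$, which matches the upper bound in Eq. (11). ∎

### C. Worst-Case Links

A link dominated by a few birefringent components need not follow Eq. (3). The next result makes no statistical assumption.

**Theorem 4.** Consider all finite cascades of frequency-independent rotations and birefringent elements $\exp(\omega y_i/2)$ whose DGDs $|y_i|$ sum to at most $T$. Assume exact measurements.

(a) If $Tg_k<\pi$ for all $k$, the Lagrange rule gives $\sin(\theta/2)\le\frac1{n!}\prod_k|T\omega_k/2|$ on every such link.

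(b) If $B=\prod_k|\sin(T\omega_k/2n)|\le1/\sqrt2$, every rule gives $\sin(\theta/2)\ge B$ on some such link.

*Proof.* The Leibniz rule gives $|q^{(j)}(\omega)|\le(T/2)^j$. The case $j=1$ shows that neighboring samples are less than an arc $\pi/2$ apart, so the signs are chosen correctly. The case $j=n$ bounds the interpolation remainder as in Theorem 1, which proves (a).

For (b), put $\beta(\omega)=\prod_k\sin[T(\omega-\omega_k)/2n]$. By the Fejér–Riesz theorem, $1-\beta^2=|\alpha|^2$, where $e^{iT\omega/2}\alpha(\omega)$ is a polynomial of degree at most $n$ in $\zeta=e^{iT\omega/n}$.

The Jones matrix of the quaternion $\alpha+\beta\mathbf j$, multiplied by $e^{iT\omega/2}$, is polynomial in $\zeta$. It is unitary for $|\zeta|=1$ and has determinant $\zeta^n$. Any such matrix is a product of a constant unitary and $n$ lossless sections of degree one [19]. Here each section is a birefringent element with DGD $T/n$.

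Thus $\alpha+\beta\mathbf j$ is an admissible link, and so is $\alpha-\beta\mathbf j$. The two agree at every header wavelength. At the payload, their lines in $\mathbb R^4$ make an angle $2\arcsin B$. Any estimate makes an angle of at least $\arcsin B$ with one of them. ∎

The bound in (a) is at most $\prod_k(eT|\omega_k|/2n)$. For small $T\omega_k/n$, the two bounds therefore agree to within a factor $e$ in detuning, for every $n$.

## 5. Predicted Results for Deployed Fiber

### A. Operating Point of the 48 km Link

Reference [1] uses $\Delta=2\pi\times122$ GHz and quotes 0.42 as the corresponding limit on the product of detuning and mean DGD. Taking that value gives

$$x^2=\tfrac{3\pi}{8}(0.42)^2=0.2078,\qquad \xi=0.05195,\qquad 1-\gamma=0.06693 .$$

By Eq. (4), $Q(\sqrt3\pi/(2x))<10^{-7}$. The product $\prod_ku_k^2$ equals $4\xi^3$ for the three-wavelength header below and $16\xi^4$ for the four-wavelength header.

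**Table 1.** Theorems 1 and 2 evaluated for exact measurements. Grid channels are nonzero multiples of $\Delta$. The equivalent angle is $2\arcsin\sqrt\varepsilon$.

| Header detunings | Rule | Mean infidelity | Equivalent angle |
|---|---|---|---|
| $\Delta$ | best possible (that of [1]) | $5.0\times10^{-2}$ | 26° |
| $\pm\Delta$ (layout of [5,8]) | best possible | $\ge8.5\times10^{-4}$ | ≥ 3.3° |
| any two grid channels | best possible | $\ge1.08\times10^{-4}$ | ≥ 1.19° |
| $\pm\Delta,\ 2\Delta$ | Wiener | $\le9.4\times10^{-5}$ | ≤ 1.12° |
| $\pm\Delta,\ \pm2\Delta$ | Lagrange | $\le2.2\times10^{-5}$ | ≤ 0.54° |
| $\pm\Delta,\ \pm2\Delta$ | Wiener | $\le5.0\times10^{-6}$ | ≤ 0.26° |

These are ensemble values for the whole rotation. They are not directly comparable with the 10.8° of [1], which is the mean displacement of one state on one fiber.

For the last row, Markov's inequality shows that every polarization state is restored to within 2.6° on at least 99% of routes. A single header would have to lie within about 1.2 GHz of the payload to match that mean infidelity.

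The four-wavelength Lagrange rule does not amplify measurement noise, since $\sum_kw_k^2=17/18$. With measurement errors of up to $\delta=1^\circ$, Eq. (6) gives $\varepsilon<9.4\times10^{-5}$. This rule uses no knowledge of the route, yet it still beats every noiseless two-wavelength scheme on the grid.

### B. Segmented Links

Reference [1] asks whether measuring and rewrapping headers at intermediate nodes would reduce the PMD error. Within the model, the answer depends on $n$. Divide the link into $J$ independent segments, each with rms DGD $\tau/\sqrt J$, and assume exact measurements.

With one wavelength there is no gain. The header rotation of each segment is independent of that segment's residual, as in the proof of Theorem 2(a). The residuals are independent isotropic Brownian increments. Their product therefore has the law of $U(x/2)$ whatever the header data, and the optimum remains $\frac34(1-\gamma)$.

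With more wavelengths there is a gain. The rule of Section 3 commutes with SO(4), so each segment's residual is isotropic. If a segment has mean infidelity $\varepsilon_s$, its mean residual rotation matrix is $1-4\varepsilon_s/3$ times the identity. Independence gives

$$1-\tfrac43\varepsilon=\big(1-\tfrac43\varepsilon_s\big)^J,\qquad\text{so}\qquad\varepsilon\le J\varepsilon_s .$$

The first term of Eq. (6) is thus reduced by the factor $J^{n-1}$.

### C. Payload Bandwidth and Other Limits

Table 1 refers to the center frequency of the payload. A payload of rms bandwidth $\Omega$ also depolarizes, which no frequency-independent compensator can prevent [20]. Because $\sin(\theta/2)$ is a metric on rotations, Eq. (10) bounds the band-averaged infidelity by $(\sqrt\varepsilon+\tau\Omega/2)^2$.

At the operating point above, $(\tau\Omega/2)^2$ is $3.5\times10^{-6}$ for $\Omega=2\pi\times1$ GHz and $3.5\times10^{-4}$ for $\Omega=2\pi\times10$ GHz. The full gain in Table 1 therefore requires narrowband photons.

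The analysis neglects polarization-dependent loss, actuator error, and drift between header and payload. It also assumes that the wavelength dependence of the terminal optics has been calibrated.

## 6. Conclusion

With $n$ header wavelengths, the least possible PMD-induced infidelity at small detuning is a constant times $\prod_k(\tau\omega_k/2)^2$. A normalized weighted sum of the measured quaternions attains this order using the same compensating optics as [1]. The cost is $n$ header wavelengths and $2n$ Stokes measurements. At the nominal parameters of the 48 km QWN link, three wavelengths already outperform every two-wavelength scheme on the channel grid. Four reduce the single-wavelength infidelity by a factor of $10^4$.

We have not determined $C_n$ for $n\ge3$, nor whether the exponential precision in Corollary 1 is necessary. The predictions also remain to be tested on deployed fiber.

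**Data availability.** No data were generated. All predicted values are evaluations of the formulas above.
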